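# The homotopy type of the ∞-groupoids of immersed and embedded Lagrangian cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapota and Solomon proved that immersed Lagrangian cobordisms over simplices, with boundary on a Lagrangian $V\subset X$, form a Kan complex. We identify this Kan complex with the infinite loop space of a relative Thom spectrum and compute its homotopy groups. We also prove that horns of embedded cobordisms have embedded fillers, and we determine the homotopy type of the resulting Kan complex. The embedded and immersed theories agree when $V=\emptyset$ but differ in general.

## 1. Introduction

Let $(X,\omega)$ be a symplectic manifold of dimension $2n\ge2$, and let $V\subset X$ be an embedded Lagrangian submanifold, possibly empty. Neither has boundary. We make no assumption of compactness, exactness or orientability.

Kapota and Solomon [KS] define a simplicial set $\mathrm{Cob}(X,V)$. Its $k$-simplices are compact, freely immersed Lagrangians in $X\times T^*\Delta^k$ with vertical boundary on $V\times\Delta^k$. They need not be cylindrical near the faces. Let $\mathrm{Emb}(X,V)$ be the simplicial subset of those whose restrictions to all faces, including $\Delta^k$ itself, are embedded.

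### Previous results

The main theorem of [KS], Theorem 1.11, states that $\mathrm{Cob}(X,V)$ is a Kan complex. Its homotopy type is not determined there, and the fillers are only immersed.

For closed Lagrangians, cobordism groups were introduced by Arnold [Ar]. Eliashberg [E] expressed them as homotopy groups of Thom spectra when $X$ is exact. Audin [Au1, Au2] made computations for $\mathbb C^n$ and for cotangent bundles. Rathel-Fournier [RF] extended Eliashberg's theorem to all $X$, treating the oriented case and noting that the unoriented case is similar. Chekanov [C] observed that surgery turns an immersed cobordism between embedded closed Lagrangians into an embedded one.

These results concern cobordism groups with $V=\emptyset$. I know of no earlier computation with $V\ne\emptyset$, and of no horn-filling theorem for embedded cobordisms of this kind.

### New results

Let
$$\Lambda_*=\mathbb F_2[x_i: i\text{ odd},\ i\neq 2^j-1]=\mathbb F_2[x_5,x_9,x_{11},\dots],\qquad |x_i|=i,$$
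be the unoriented exact Lagrangian cobordism ring of [Au1]. Put
$$G_j=\bigoplus_{p+q=j}H_p(X;\mathbb F_2)\otimes\Lambda_q .$$
Write $\pi_c^*(V)$ for stable cohomotopy with compact supports. In §3 we define a map of Thom spectra $\mathbb M_V\to\mathbb M_X$. Here $\mathbb M_V\simeq\Sigma^nV^{-TV}$, and $\mathbb M_X$ is a Thom spectrum over the stable Lagrangian Grassmannian of $X$.

**Theorem A.** *There is a weak homotopy equivalence*
$$|\mathrm{Cob}(X,V)|\simeq\Omega^{\infty+n}(\mathbb M_X/\mathbb M_V).$$

In particular, the homotopy type depends only on the almost complex manifold $X$ and its totally real submanifold $V$.

**Theorem B.** *At every base point,*
$$\pi_k\mathrm{Cob}(X,V)\cong G_{n+k}\oplus\pi_c^{1-k}(V)\qquad(k\ge2),$$
*and there is an exact sequence*
$$0\to G_{n+1}\to\pi_1\mathrm{Cob}\to\pi^0_c(V)\to G_n\to\pi_0\mathrm{Cob}\to\pi_c^1(V)\to G_{n-1}.$$
*Moreover, $|\mathrm{Cob}(X,\emptyset)|\simeq\prod_{k\ge0}K(G_{n+k},k)$.*

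Let $K^j\subset H^j_c(V;\mathbb Z)$ be the subgroup of classes $a$ such that $\langle a\cdot w\cdot x|_V,[V]\rangle=0$ mod 2 for all $x\in H^*(X;\mathbb F_2)$ and all monomials $w$ in the Stiefel–Whitney classes of $V$. The kernel of $\pi^j_c(V)\to G_{n-j}$ turns out to be the preimage of $K^j$ under the Hurewicz map. Let $\overline G_n$ be the quotient of $G_n$ by the classes of the compact components of $V$.

**Theorem C.** *$\mathrm{Emb}(X,V)$ is a Kan complex. Its inclusion into $\mathrm{Cob}(X,V)$ is injective on $\pi_k$ for all $k\geq 0$ and all base points, and is a homotopy equivalence if $V=\emptyset$. There is a bijection $\pi_0\mathrm{Emb}\cong\overline G_n\times K^1$, and every component of $\mathrm{Emb}(X,V)$ is weakly equivalent to*
$$K(G_{n+1}\oplus K^0,1)\times\prod_{k\ge2}K(G_{n+k},k).$$

**Example.** For $n\ge2$ and all $k\ge0$,
$$\pi_k\mathrm{Cob}(\mathbb C^n,\mathbb R^n)\cong\Lambda_{n+k}\oplus\pi^s_{n+k-1},\qquad \pi_k\mathrm{Emb}(\mathbb C^n,\mathbb R^n)\cong\Lambda_{n+k}.$$
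Thus compact immersed Lagrangians in $\mathbb C^4$ with boundary on $\mathbb R^4$ have cobordism group $\mathbb Z/24$, and only the zero class contains an embedded Lagrangian.

The proofs use the Kan property from [KS]. Combining an h-principle with the Pontryagin–Thom construction is the method of Wells [W], Eliashberg and Rathel-Fournier. Modelling infinite loop spaces by manifolds over simplices is Quinn's idea [Q]; see also [BK]. The additional work here concerns the Lagrangian boundary condition, the absence of cylindrical ends, and embeddedness.

## 2. Conventions and quoted results

Let $U_k$ be the interior of $\Delta^k$, with $U_0$ a point. A base $B$ is a simplex, or the product of some $U_k$ with zero or more intervals.

A *cobordism over $B$* is a Lagrangian immersion
$$\Psi=(f,\pi,\xi):L\to X\times T^*B,$$
taken up to diffeomorphism of $L$. Here $f$ is the $X$-component, $\pi:L\to B$ is proper, and $\xi$ is the covector component. The manifold with corners $L$ may be disconnected or empty. The conditions of [KS, Definition 1.4] are as follows.

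* **(C1)** Near each $q\in L$, the boundary coordinates of $B$ at $\pi(q)$ pull back to distinct boundary coordinates of $L$. There is at most one further boundary coordinate. It defines the *vertical boundary* $\partial_vL$.
* **(C2)** $\Psi(\partial_vL)\subset V\times B$, and $d\Psi(T_qL)\ne T(V\times B)$ for all $q\in\partial_vL$.

The restriction to a face $F$ has domain $L_F=\pi^{-1}(F)$ and covector $\xi|_{TF}$. It is again a cobordism [KS, §2.3]. A cobordism is *free* if only the identity diffeomorphism of $L$ preserves $\Psi$. The set $\mathrm{Cob}_k$ consists of the cobordisms over $\Delta^k$ whose restrictions to all faces are free. Faces and degeneracies are pullbacks.

We also use the simplicial subset $\mathrm{Cob}^\partial$ of cobordisms for which $\Psi|_{\partial_vL}$ is injective. Thus $\mathrm{Emb}\subset\mathrm{Cob}^\partial\subset\mathrm{Cob}$.

If $B$ has no boundary, a *concordance* is a cobordism over $B\times[0,1]$ that is a product near both ends and is a product outside $K\times[0,1]$ for some compact $K\subset B$. We use the same word for the formal objects of §5.

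Besides [KS, Theorem 1.11] and standard bordism theory [S], we use the following results.

* **Hirsch [H].** If $\dim\Sigma<\dim N$, a bundle monomorphism $T\Sigma\to TN$ that is the differential of an immersion near a closed set is homotopic, relative to that set, to the differential of an immersion.
* **Gromov–Lees** ([G, L]; stated in this form in [RF, §2.2]). Suppose a Lagrangian monomorphism $TP\to TY$ covers $F:P\to Y$ and equals $dF$ near a closed set $C$. If $[F^*\omega]=0$ in $H^2(P,C;\mathbb R)$, it is homotopic relative to $C$ to the differential of a Lagrangian immersion.
* **Mahowald [M].** The double loop map $\Omega^2S^3\to BO$ extending the generator of $\pi_1BO$ has Thom spectrum $H\mathbb F_2$.
* **Polterovich [P].** A transverse double point of a Lagrangian immersion of dimension $m$ can be removed inside any small ball around it, by replacing two discs with an embedded Lagrangian neck $S^{m-1}\times[-1,1]$.

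## 3. The Thom spectra

Let $Y$ be an almost complex manifold of complex dimension $m$. Let $\mathcal B_r(Y)$ be the space of triples $(y,\Pi,u)$, where $y\in Y$, $\Pi\subset\mathbb R^\infty$ is an $r$-plane, and
$$u:T_yY\oplus\Pi_{\mathbb C}\xrightarrow{\ \cong\ }\mathbb C^{m+r}$$
is complex linear. The planes $\Pi$ form a bundle $\gamma_r$. The Thom spaces of these bundles form a spectrum $\mathbb M_Y$; compare [E, K]. The colimit $\mathcal B(Y)$ fibres over $Y$ with fibre $U/O$. The spectrum $\mathbb M_Y$ classifies bordism of maps $F:P\to Y$ with a stable isomorphism $TP_{\mathbb C}\cong F^*TY$.

Fix a compatible almost complex structure on $X$, so that $TX|_V=TV_{\mathbb C}$. Let $\mathcal B_r(V)\subset\mathcal B_r(X)$ consist of the triples with $y\in V$ and $u$ real. This defines $\mathbb M_V\to\mathbb M_X$. The fibre of $\mathcal B_r(V)\to V$ is $(r-1)$-connected, so $\mathbb M_V\simeq\Sigma^nV^{-TV}$. Atiyah duality and Poincaré duality give
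$$\pi_{n-j}\mathbb M_V=\pi^j_c(V),\qquad H_{n-j}(\mathbb M_V;\mathbb Z)=H^j_c(V;\mathbb Z).$$
Write $\mathrm{hur}$ for the Hurewicz map between these groups.

**Lemma 3.1.**

(a) *$\mathbb M_Y$ is a wedge of suspensions of $H\mathbb F_2$, and $\pi_*\mathbb M_Y\cong H_*(Y;\mathbb F_2)\otimes\Lambda_*$. Its homotopy classes are detected by characteristic numbers formed from $H^*(Y;\mathbb F_2)$ and Stiefel–Whitney classes.*

(b) *Let $Y'$ be the homotopy fibre of a map $Y\to K(\mathbb R,2)$, where $\mathbb R$ is discrete. Define $\mathbb M_{Y'}$ by pulling $\mathcal B(Y)$ back to $Y'$. Then $\mathbb M_{Y'}\to\mathbb M_Y$ is an equivalence.*

*Proof.* (a) The spectrum $\mathbb M_{pt}$ is the Thom spectrum of the infinite loop map $U/O\to BO$, which is onto on $\pi_1$. A generator $S^1\to U/O$ extends to a double loop map $\Omega^2S^3\to U/O$. By Mahowald's theorem, the unit of $\mathbb M_{pt}$ therefore factors through $H\mathbb F_2$.

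Direct sum gives a unital pairing $\mathbb M_{pt}\wedge\mathbb M_Y\to\mathbb M_Y$. Hence $\mathbb M_Y\to H\mathbb F_2\wedge\mathbb M_Y$ has a retraction. So the mod 2 Hurewicz map is split injective, and $\mathbb M_Y$ is a wedge of suspensions of $H\mathbb F_2$.

The ring $H^*(U/O;\mathbb F_2)$ is the exterior algebra on $w_1,w_2,\dots$. Its Poincaré series is
$$\prod_{i\geq1}(1+t^i)=\prod_{i\text{ odd}}(1-t^i)^{-1}.$$
Dividing by the series $\prod_j(1-t^{2^j-1})^{-1}$ of the Steenrod algebra recovers Audin's result $\pi_*\mathbb M_{pt}\cong\Lambda_*$ additively.

By Leray–Hirsch, $H^*(\mathcal B(Y);\mathbb F_2)$ is generated by $H^*(Y;\mathbb F_2)$ and the classes $w_i(\gamma)$. This proves the statement about characteristic numbers. It also shows that the mod 2 Serre spectral sequence of $\mathcal B(Y)\to Y$ has constant coefficients and degenerates. The Hurewicz map embeds the $E^2$-page of
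$$H_p(Y;\pi_q\mathbb M_{pt})\Rightarrow\pi_{p+q}\mathbb M_Y$$
into that of the Serre spectral sequence. So this sequence degenerates too.

(b) The space $K(\mathbb R,1)$ is $\mathbb F_2$-acyclic, so the map is an isomorphism on mod 2 homology.

The $\mathbb Z[\frac12]$-homology of either spectrum is the homology of its base space with coefficients twisted by $w_1(\gamma)$. On the fibre $U/O\simeq S^1\times SU/SO$, these coefficients have monodromy $-1$ around $S^1$. So the twisted homology of the fibre vanishes, and both spectra are $\mathbb Z[\frac12]$-acyclic.

The cofibre is therefore connective with zero integral homology. Hence it is contractible. ∎

We identify $\pi_j\mathbb M_X$ with $G_j$. Part (a) gives
$$\ker\big(\pi^j_c(V)\to G_{n-j}\big)=\mathrm{hur}^{-1}(K^j).\tag{1}$$

Part (b) removes the area condition from the h-principle, at the cost of a bordism.

**Lemma 3.2.** *Let $Y$ be a symplectic $2m$-manifold with a compatible almost complex structure. Let $P$ be a compact $m$-manifold with a map $F:P\to Y$ and a stable isomorphism $TP_{\mathbb C}\cong F^*TY$. Suppose that near $\partial P$ these data come from a Lagrangian immersion. Then they are bordant, relative to a collar of $\partial P$, to a Lagrangian immersion.*

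*Proof.* Since $\omega$ pulls back to zero on $\partial P$, it defines a class in the relative cohomology of the map $\partial P\to Y$. Represent this class by a map $Y\to K(\mathbb R,2)$ together with a lift of $\partial P$ to the homotopy fibre $Y'$.

Now $P$ defines an element of the relative bordism group $\pi_m(\mathbb M_Y/\mathbb M_{Y'})$, which is zero by Lemma 3.1(b). So $P$ is bordant, relative to a collar, to some $F':P'\to Y$ over which the lift extends. Consequently $[F'^*\omega]=0$ in $H^2(P',\partial P';\mathbb R)$.

The pair $(U,U(m))$ is $2m$-connected, so the stable isomorphism destabilizes relative to the collar. Choose a metric on $P'$ that is the induced metric on the collar. Polar decomposition deforms the isomorphism to a unitary one, whose restriction to $TP'$ is a Lagrangian monomorphism. Apply Gromov–Lees. ∎

## 4. Operations on simplices

The first lemma follows the argument of [KS, §4.3].

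**Lemma 4.1.** *Let $W$ be a cobordism over $\Delta^k$, and let $F$ be a facet or $\Delta^k$ itself. Then $W|_F$ can be made free by arbitrarily small Hamiltonian perturbations of $W$ supported near finitely many interior points of $L_F$.*

*Proof.* Let $q$ be an interior point of $L_F$. Near $\pi(q)$ write $\Delta^k=F\times[0,\varepsilon)$, with last coordinate $t$. Omit $t$ if $F=\Delta^k$. Let $z$ be the projection to $X\times T^*F$. Then $(z,t)\circ\Psi$ is injective on a small compact neighbourhood $D$ of $q$.

Move $\Psi|_D$ by a Hamiltonian $\chi(t)H(z)$, with $\chi(0)=1$, whose support misses the image of the frontier of $D$. The flow preserves $t$, and it acts on $W|_F$ by the flow of $H$. The old image of $L_F$ is nowhere dense, so we can move the image of $q$ off it. Then $q$ is the only point of $L_F$ with that image.

Do this successively on each component of $L_F$, keeping later perturbations small enough to preserve the property at earlier points. An automorphism of $W|_F$ fixes all these points. Its fixed set is open and closed, so it is the identity. ∎

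Let $\sigma:\Delta^{k+1}\to\Delta^k$ be the map $\sigma(s)=(s_0,\dots,s_{k-1},s_k+s_{k+1})$. A *homotopy rel boundary* from $W$ to $W'$ is a $(k+1)$-simplex whose last face is $W'$ and whose other faces are those of $\sigma^*W$.

**Lemma 4.2.** *Let $W\in\mathrm{Cob}_k$, and consider a concordance starting at $W|_{U_k}$. Extend its other end by $W$ to a cobordism $W'$ over $\Delta^k$. If $W'$ is free, then $W$ and $W'$ are homotopic rel boundary. If $W$ and the concordance have embedded vertical boundary, the homotopy can be taken in $\mathrm{Cob}^\partial$.*

*Proof.* The map $s\mapsto\big(\sigma(s),\,s_k/(s_k+s_{k+1})\big)$ identifies $\sigma^{-1}(U_k)$ with $U_k\times[0,1]$. Over this open set $\sigma^*W$ is the product concordance. Replace it by the given concordance, and apply Lemma 4.1 to the top face. ∎

### A normal form at the vertical boundary

Let $V'\subset Y$ be a Lagrangian submanifold, and let $j:\Sigma\to V'$ be a cooriented immersed hypersurface. Thicken $j$ to an immersion of codimension zero and apply Weinstein's theorem. This gives a local symplectomorphism from a neighbourhood of $\Sigma\times0$ in $T^*(\Sigma\times\mathbb R_y)$ to $Y$. Under it, $V'$ corresponds to the conormal bundle of $\Sigma\times0$.

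Consider a Lagrangian with boundary $j$ that is nowhere tangent to $V'$ along $j$. Its tangent space at a boundary point is $T\Sigma\oplus\ell$, where $\ell$ is a non-vertical line in $T^*\mathbb R$. So near $\Sigma$ it is a graph over one side of $\Sigma\times0$. The two sides correspond to the two coorientations. After fixing the sign of $y$, the germs with the given coorientation are exactly
$$\operatorname{graph}(dh)\ \text{ over }\{y\ge0\},\qquad h=O(y^2).\tag{2}$$

Apply this to a vertex $W_0$ with domain $L_0$. Extending $h$ to $y<0$ extends $W_0$ to a Lagrangian immersion of a manifold $\hat L_0\supset L_0$ without boundary. Translation by $dh$ fixes the conormal bundle. The relative Weinstein theorem therefore gives a local symplectomorphism $\varphi:\mathcal N\to X$ extending $W_0$, with these properties:

* $\mathcal N$ is a fibrewise convex neighbourhood of the zero section in $T^*\hat L_0$;
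* near $\partial L_0$, the set $\varphi^{-1}(V)$ is the conormal bundle of $\partial L_0$.

Compare [KS, §3.3]. If $\partial L_0$ is embedded, we take $\varphi$ to be injective on this conormal bundle.

For $k\ge1$, call a $k$-simplex *collared at $W_0$* if it equals $W_0\times\Delta^k$ over a neighbourhood of $\partial\Delta^k$.

**Lemma 4.3.** *Let $W\in\mathrm{Cob}_k$, with $k\ge1$, have all facets equal to $W_0\times\Delta^{k-1}$. Then $W$ is homotopic rel boundary to a simplex collared at $W_0$. The same holds in $\mathrm{Cob}^\partial$.*

*Proof.* By freeness, the identifications $L_F\cong L_0\times F$ over proper faces are unique. So they agree on overlaps, and $\pi^{-1}(\partial\Delta^k)=L_0\times\partial\Delta^k$.

On this compact set, $f$ lifts through $\varphi$ to the zero section. Since $\varphi$ is a local diffeomorphism, the lift extends to $\pi^{-1}(O)$, where $O=\{\min_i b_i<\varepsilon\}\subset\Delta^k$ and $\varepsilon$ is small. Projecting the lift gives a map $\pi^{-1}(O)\to\hat L_0\times O$ over $O$.

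This map is the identity over $\partial\Delta^k$, and its differential is invertible there by (C1). It sends $\partial_vL$ into $\partial L_0\times O$. After shrinking $\varepsilon$, it is therefore a diffeomorphism onto $L_0\times O$.

Thus, in the chart $\varphi\times\mathrm{id}_{T^*O}$, the cobordism $W|_O$ is the graph of a closed 1-form on $L_0\times O$. This form pulls back to zero on $L_0\times F$ for every facet $F$, and on $\partial L_0\times O$. Since $O$ deformation retracts to $\partial\Delta^k$, the form equals $dS$ for a function $S$ vanishing on $L_0\times\partial\Delta^k$ and on $\partial L_0\times O$. By Hadamard's lemma, $S=b_kS_1$ with $S_1$ smooth.

Choose $\chi:O\to[0,1]$ equal to $0$ near $\partial\Delta^k$ and to $1$ outside a compact subset of $O$. On $L_0\times\sigma^{-1}(O)$ define
$$\widetilde S(q,s)=S(q,\sigma s)-s_k\,\big(1-\chi(\sigma s)\big)\,S_1(q,\sigma s).$$
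For fixed $s$, this is $S(\cdot,\sigma s)$ times a number in $[0,1]$. So the graph of $d\widetilde S$ lies in the chart. Also $\widetilde S$ vanishes for $q\in\partial L_0$, so the graph satisfies (C2). Where $\chi\circ\sigma=1$ the graph is $\sigma^*W$, and we extend it by $\sigma^*W$ to a cobordism over $\Delta^{k+1}$.

The function $\widetilde S$ restricts to $S$ on $\{s_k=0\}$, to $\chi S$ on $\{s_{k+1}=0\}$, and to $0$ on the other facets. Apply Lemma 4.1 to the last facet and then to the top face. This gives the required homotopy.

Over $\sigma^{-1}(O)$ the vertical boundary is a family of sections of the conormal bundle of $\partial L_0$. So the homotopy lies in $\mathrm{Cob}^\partial$ if $W$ does. ∎

## 5. The Pontryagin–Thom map

### 5.1 Formal cobordisms

A *formal cobordism* $Q=(L,\pi,f,A)$ over $B$ consists of a proper map $\pi:L\to B$ satisfying (C1), a map $f:(L,\partial_vL)\to(X,V)$, and a complex isomorphism
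$$A=(A_X,A_B):TL_{\mathbb C}\to f^*TX\oplus\pi^*TB_{\mathbb C}.$$
All data are smooth, and we require two conditions.

* **(F1)** Over each face $F$ of $B$, the map $A_B-d\pi$ takes values in $TF_{\mathbb C}$.
* **(F2)** Along $\partial_vL$, the space $H=A(T\partial_vL)$ lies in the real form $TV\oplus TB$. For an inward normal vector $\mathbf n$, we have $\operatorname{Im}A(\mathbf n)\notin H$.

By (F1), formal cobordisms restrict to faces.

A *formal hypersurface* over $B$ is a map $j:\Sigma\to V\times B$, proper over $B$, together with a monomorphism of $T\Sigma$ onto a cooriented hyperplane bundle in $j^*T(V\times B)$. The vertical boundary of $Q$ is a formal hypersurface $\partial Q$, cooriented by $\operatorname{Im}A(\mathbf n)$.

Restricting a genuine cobordism to a face involves a symplectic reduction. To obtain formal data that restrict exactly, we use the inverse of the Fisher metric, which degenerates on the faces:
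$$g_b:T_b^*\Delta^k\to T_b\Delta^k,\qquad (g_b\eta)_i=b_i\Big(\eta_i-\sum_jb_j\eta_j\Big).$$
It is positive definite over $U_k$. For a face $\iota:F\to\Delta^k$ and $b\in F$, it satisfies
$$g_b=\iota_*\,g^F_b\,\iota^*.\tag{3}$$
On interval factors of $B$ we use the standard metric. We trivialize $T^*B$ by affine coordinates, with symplectic form $d\xi\wedge db$.

**Lemma 5.1.** *A cobordism $(f,\pi,\xi)$ determines a formal cobordism by*
$$A(v)=\big(df(v),\ d\pi(v)-i\,g\,d\xi(v)\big),\qquad v\in TL.$$
*This construction commutes with restriction to faces.*

*Proof.* Equation (3) gives (F1) and the compatibility with faces.

Let $\pi(q)$ lie in the interior of the face $F$. There the map $(\delta b,\delta\xi)\mapsto\delta b-ig^F\delta\xi$ defines a compatible complex structure on $T^*F$. Lagrangian subspaces are totally real, so $A$ maps $(TL_F)_{\mathbb C}$ isomorphically onto $TX\oplus TF_{\mathbb C}$. On the quotients $A$ induces $d\pi$, which is an isomorphism by (C1). So $A$ is an isomorphism.

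Now let $q\in\partial_vL$. By (C2), $H$ lies in the real form. Choose $\mathbf n$ tangent to $L_F$. Since $W|_F$ is Lagrangian, the vector $\operatorname{Im}A(\mathbf n)\in TV\oplus TF$ is orthogonal to
$$A(T\partial_vL_F)=H\cap(TV\oplus TF).$$
It is nonzero by (C2) for $W|_F$. This proves (F2). ∎

### 5.2 Collapse maps

Put $N=n+r$ and $\mathbb R^N_+=[0,\infty)\times\mathbb R^{N-1}$. Let $Z_r$ be the space of based maps from $\mathbb R^N_+\cup\{\infty\}$ to the Thom space over $\mathcal B_r(X)$ that send $\partial\mathbb R^N_+$ to the Thom space over $\mathcal B_r(V)$. Let $Z=\operatorname{colim}Z_r$.

Restriction to the boundary is a fibration $Z\to Z_V=\Omega^{\infty+n-1}\mathbb M_V$. The space $Z$ is the homotopy fibre of $Z_V\to\Omega^{\infty+n-1}\mathbb M_X$. Hence
$$Z\simeq\Omega^{\infty+n}(\mathbb M_X/\mathbb M_V).$$

*Collapse data* for a formal cobordism $Q$ consist of four successive choices.

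**(P1)** Choose a defining function $\rho\geq0$ for $\partial_vL$ and a complex vector field $w$ tangent to every $L_F$. Put
$$\zeta=1+d\rho(w),\qquad A'=A\circ(1+w\otimes d\rho).$$
We require $\zeta\notin(-\infty,0]$ everywhere. Along $\partial_vL$ we require that $\operatorname{Im}\zeta<0$ and that $A'$ is real. Then $A'$ is an isomorphism satisfying (F1).

**(P2)** Put $a_t=(1-t)\,d\pi+tA'_B$. Choose $e:L\to\mathbb R^N_+$, with first coordinate $\rho$, such that $(\pi,e)$ is an embedding and
$$(a_t,de):TL_{\mathbb C}\to TB_{\mathbb C}\oplus\mathbb C^N$$
is injective for all $t\in[0,1]$.

Let $E_t$ be the cokernel of this map. Then $E_0=\nu_{\mathbb C}$, where $\nu$ is the normal bundle of $L\subset B\times\mathbb R^N_+$. Since $A'$ is an isomorphism, $\mathbb C^N\to E_1$ is onto, with kernel $de(\ker A'_B)\cong f^*TX$. By (F1), these bundles and maps restrict canonically to those of each face. They are real along $\partial_vL$.

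**(P3)** Choose a connection on the family $E_t$ in the $t$-direction and a splitting of $\mathbb C^N\to E_1$, both real along $\partial_vL$. They give an isomorphism $u:f^*TX\oplus\nu_{\mathbb C}\to\mathbb C^N$. Choose also a fibrewise linear embedding $\nu\to\mathbb R^\infty$. We obtain a bundle map $\nu\to\gamma_r$ covering a map
$$(L,\partial_vL)\to(\mathcal B_r(X),\mathcal B_r(V)).$$

**(P4)** Choose a map $\kappa:B\to Z_r$. We require that its adjoint on $B\times\mathbb R^N_+$ has $L$ as the preimage of the zero section, is smooth near $L$, and induces the bundle map of (P3).

Appending zero coordinates to $e$ stabilizes all of these data.

**Lemma 5.2.** *Collapse data given compatibly over the proper faces of a simplex extend over the simplex, after stabilization. Likewise, data given near infinity in $B$, or near infinity and near the ends of a concordance, extend.*

*Proof.* We use the following elementary fact. Smooth functions given compatibly on submanifolds that are locally coordinate subspaces extend smoothly, by inclusion–exclusion and a partition of unity. We treat a simplex. The other cases are the same, with cut-off functions.

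(P1) Write the given defining functions as $\rho_0\exp\theta$ for a global defining function $\rho_0$, and extend $\theta$.

At a point of $\partial_vL$, the conditions on $w$ define a convex open subset of a fibre of an affine subbundle of $TL_{\mathbb C}$. This subset is nonempty. Indeed, normalize $d\rho(\mathbf n)=1$ and put $y=\operatorname{Im}A(\mathbf n)$. Then $A(\mathbf n)\equiv(c+i)y$ modulo $H$ for some real $c$. The choice $w=A^{-1}y-\mathbf n$ gives $A'(\mathbf n)=y$ and $\zeta=1/(c+i)$.

So $w$ extends over $\partial_vL$. Extend it to a neighbourhood of $\partial L$ and multiply by a cut-off function. This is allowed because $\mathbb C\setminus(-\infty,0]$ is open and star-shaped about $1$.

(P2) Extend the remaining coordinates of $e$ arbitrarily. Over a proper face $F$, a vector killed by $a_t$ lies in $(TL_F)_{\mathbb C}$ by (F1). So the injectivity conditions hold over $\partial\Delta^k$. Now append the coordinates $(\chi,\chi e')$, where $\chi=\prod_i b_i\circ\pi$ and $e'$ embeds $L$ in a Euclidean space. The conditions then hold everywhere.

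(P3) These choices lie in affine spaces or, for the embedding of $\nu$, in a contractible Stiefel space.

(P4) Near $L$, the adjoint of $\kappa$ is a pair $(c,s)$. Here $c$ maps to a finite-dimensional manifold in $\mathcal B_r(X)$, and $s$ takes values in the corresponding planes $\Pi\subset\mathbb R^\infty$.

Extend $c$ from $L$ and the given faces to a neighbourhood of $L$. Do this first on $B\times\partial\mathbb R^N_+$, with values in $\mathcal B_r(V)$. Extend $s$ as a vector-valued function with its prescribed 1-jet along $L$. This is possible because inclusion–exclusion in charts adapted to $L$ preserves vanishing to second order along $L$. Then project $s$ orthogonally to $\Pi$.

Finally, the complement of the zero section in each Thom space contracts radially to the base point. So the map extends over the rest of $B\times\mathbb R^N_+$ with no new zeros. ∎

**Proposition 5.3.** *Let $B=U_k$ or $U_k\times(0,1)$. Fix the germ at infinity of a formal cobordism over $B$, with collapse data.*

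(a) *Collapse gives a bijection from concordance classes of formal cobordisms with this germ to compactly supported homotopy classes of maps $B\to Z$ with the corresponding germ.*

(b) *The same holds for formal hypersurfaces and maps to $Z_V$.*

(c) *If $\partial Q$ is concordant to $\Sigma$, then $Q$ is concordant to some $Q'$ with $\partial Q'=\Sigma$.*

*Proof.* The map in (a) is well defined by Lemma 5.2. By transversality, the classical Pontryagin–Thom theorem gives the corresponding bijection for manifolds with a normal structure $(f,u)$ that is real along $\partial_vL$. It remains to show that every such $u$, on a manifold or on a concordance, comes up to homotopy from a pair $(A,w)$. We must do this relative to the region where $(A,w)$ is already given.

A normal structure $u$ corresponds to the stable tangential isomorphism
$$TL_{\mathbb C}\oplus\nu_{\mathbb C}\cong TB_{\mathbb C}\oplus\mathbb C^N\cong TB_{\mathbb C}\oplus f^*TX\oplus\nu_{\mathbb C}.\tag{4}$$
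For the $u$ of (P3), this is homotopic to $A'\oplus1$. To see this, use $(a_t,de)$ to identify $TL_{\mathbb C}\oplus E_t$ with the middle term. At $t=1$ the composite differs from $A'\oplus1$ by a unipotent block triangular automorphism.

Let $m=\dim L$. The pair $(O,O(m))$ is $(m-1)$-connected, and $\dim\partial_vL=m-1$. So any isomorphism (4) destabilizes along $\partial_vL$ through real isomorphisms. It then destabilizes over $L$, because $(U,U(m))$ is $2m$-connected. Both steps are relative. This produces $A'$.

To recover $A$, put $A=A'\circ(1+w'\otimes d\rho)$. Here $w'$ is a complex vector field such that $\zeta'=1+d\rho(w')$ avoids $(-\infty,0]$ and has positive imaginary part along $\partial_vL$. Where $(A,w)$ is given, take $w'=-w/\zeta$. Extend $w'$ by convexity and a cut-off, as in Lemma 5.2. Then $A$ satisfies (F2), and $w=-w'/\zeta'$ satisfies (P1). This proves (a).

The part of this argument on $\partial_vL$ proves (b). For (c), lift the homotopy through the fibration $Z\to Z_V$ and run the argument relative to $\partial_vL$. ∎

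Let $d=\dim B$, so that $B\cong\mathbb R^d$. By (b), two formal hypersurfaces with the same germ at infinity have a difference class
$$\delta(\Sigma',\Sigma)\in\pi_{n+d-1}\mathbb M_V=\pi_c^{1-d}(V).$$
It vanishes exactly when they are concordant. Its Hurewicz image in $H^{1-d}_c(V;\mathbb Z)=H^1_c(V\times B;\mathbb Z)$ is Poincaré dual to the compact cooriented cycle $\Sigma'-\Sigma$.

## 6. Proofs of Theorems A and B

**Proposition 6.1.** *Let $B=U_k$ or $U_k\times(0,1)$. Let $Q$ be a formal cobordism over $B$ that comes from a genuine cobordism $\Psi$ near infinity. Then $Q$ is formally concordant to a genuine cobordism equal to $\Psi$ near infinity. Its vertical boundary can be taken to be any cooriented immersed hypersurface $\Sigma$ concordant to $\partial Q$.*

*Proof.* Such a hypersurface $\Sigma$ exists by Hirsch's theorem. By Proposition 5.3(c), we may assume $\partial Q=\Sigma$. Put $Y=X\times T^*B$, with the compatible complex structure from Lemma 5.1.

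Use the normal form (2) along $\Sigma\to V\times B$. Near infinity, $\Psi$ is the graph of some $dh$. Multiply $h$ by a cut-off function on $\Sigma$ that equals $1$ near infinity, and extend by zero. This extends $\Psi$ to a Lagrangian immersion of a collar of all of $\Sigma$. It satisfies (C2) and induces the given coorientation.

Along $\Sigma$, the maps $A$ and $d\Psi_{\mathbb C}$ agree on $T\Sigma$. The imaginary parts of their values on $\mathbf n$ lie on the same side of $H$. So their convex combinations are isomorphisms satisfying (F2). Since the collar retracts to $\Sigma$, a compactly supported homotopy makes $Q$ agree with $\Psi$ near $\Sigma$.

Extend the covector component of $\Psi$ arbitrarily over $L$. We now have a map $F:L\to Y$ and an isomorphism $TL_{\mathbb C}\cong F^*TY$. They come from a Lagrangian immersion outside a compact subset of the interior of $L$. Apply Lemma 3.2 to a compact submanifold of codimension zero whose interior contains that subset.

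The resulting bordism gives a formal concordance: project it to $X$ and $B$, choose a function to $[0,1]$, and destabilize. ∎

**Proof of Theorem A.** Choose a representative immersion for each simplex of $\mathrm{Cob}$. By freeness, each of its faces is identified in a unique way with the representative chosen for that face. So these identifications are mutually compatible.

By Lemmas 5.1 and 5.2, we can choose collapse data for all simplices, compatibly with face maps, by induction on dimension. On $W_0\times\Delta^k$ we use the product of the data of $W_0$. On a simplex collared at $W_0$ we use product data near the boundary.

Let $\|\mathrm{Cob}\|$ be the realization formed using only face maps. It is homotopy equivalent to $|\mathrm{Cob}|$. The maps $\kappa$ define
$$\Phi:\|\mathrm{Cob}\|\to Z.$$

Fix a vertex $W_0$ and put $z_0=\Phi(W_0)$. The simplices $W_0\times\Delta^k$ form a contractible subcomplex on which $\Phi$ is constant. Since $\mathrm{Cob}$ is Kan, Lemma 4.3 shows that for $k\geq1$ every class in $\pi_k(\mathrm{Cob},W_0)$ is represented by a collared simplex $W$. Its image in $\pi_k(Z,z_0)$ is the class of $W|_{U_k}$ under Proposition 5.3(a). For $k=0$, the following argument applies with no condition at infinity.

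*Surjectivity.* Represent a class in $\pi_k(Z,z_0)$ by a formal cobordism over $U_k$ equal to $W_0\times U_k$ near infinity. Make it genuine by Proposition 6.1, and extend it over $\Delta^k$ as a product. Make it free by Lemma 4.1. This last step does not change its formal concordance class.

*Injectivity.* Let $W$ and $W'$ be collared simplices with the same image. By Proposition 5.3(a), they are formally concordant. The restriction of this concordance to $U_k\times(0,1)$ is genuine near infinity. Proposition 6.1 replaces it by a genuine concordance. Lemma 4.2 then gives $[W]=[W']$.

So $\Phi$ is a weak equivalence. ∎

**Proof of Theorem B.** By Lemma 3.1(a), we have $\mathbb M_X\simeq\mathbb M^{\le n}\vee\mathbb M^{>n}$, where
$$\mathbb M^{\le n}=\prod_{j\le n}\Sigma^jHG_j,\qquad \mathbb M^{>n}=\prod_{j>n}\Sigma^jHG_j.$$
Since $H^j(\mathbb M_V;G_j)=H^j(V;G_j)=0$ for $j>n$, the component $\mathbb M_V\to\mathbb M^{>n}$ is null. Therefore
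$$\mathbb M_X/\mathbb M_V\simeq\mathbb M^{>n}\vee\operatorname{cone}(\mathbb M_V\to\mathbb M^{\le n}).\tag{5}$$
For $k\ge2$, the group $\pi_{n+k}$ of the cone is $\pi_{n+k-1}\mathbb M_V=\pi_c^{1-k}(V)$. This gives the first formula.

The exact sequence is that of the cofibration $\mathbb M_V\to\mathbb M_X\to\mathbb M_X/\mathbb M_V$. The statement for $V=\emptyset$ follows from Lemma 3.1(a). ∎

In the Example, $\mathbb M_V$ is the sphere spectrum and maps by the unit. So the same splitting argument applies with $\mathbb M^{\le0}=H\mathbb F_2$ in place of $\mathbb M^{\le n}$. This gives the stated formula for $\mathrm{Cob}$.

## 7. Embedded cobordisms

We first show that $\mathrm{Cob}^\partial$ is Kan and retracts onto $\mathrm{Emb}$. We then compute its homotopy groups.

**Lemma 7.1.** *$\mathrm{Cob}^\partial$ is a Kan complex.*

*Proof.* Horns in $\Delta^1$ are filled by degeneracies. For $k\ge2$, fill a given $(k,i)$-horn by some $W\in\mathrm{Cob}_k$. The immersion $\Psi|_{\partial_vL}$ is injective over the horn. By compactness it is injective over a neighbourhood $O$ of the horn. As in [KS, §4.3], we shrink the simplex into $O$.

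Let $F$ be the missing facet and $v$ the opposite vertex. Write the points of $\Delta^k\setminus\{v\}$ as $(1-t)y+tv$ with $y\in F$. Choose a smooth $h:F\to[0,1)$, vanishing near $\partial F$, such that
$$D=\{t\ge h(y)\}\cup\{v\}\subset O.$$
Multiply $h$ by a constant slightly larger than $1$. By Sard's theorem, we may choose the constant so that $1$ is a regular value of $t/h$ on $\pi^{-1}\{h>0\}$ and on its vertical boundary.

Then, at each of its zeros, $t-h$ is a boundary coordinate of $\pi^{-1}(D)$ independent of the other boundary coordinates. Where $h>0$, this follows from the choice of the constant. Where $h=0$, it follows from $dh=0$ and (C1).

Choose a nonincreasing function $\beta$ with $\beta(0)=1$, with $\beta=0$ near $1$, and with $|\beta'|\max h<1$. The map
$$(y,t)\mapsto\big(y,\ t+h(y)\beta(t)\big)$$
is a diffeomorphism $\Delta^k\to D$ equal to the identity near the horn. Pulling $W$ back along it gives a cobordism over $\Delta^k$ that extends the horn and has embedded vertical boundary. Apply Lemma 4.1 to $F$ and then to $\Delta^k$. All other faces lie in the horn. ∎

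**Lemma 7.2.** *If all proper faces of $W\in\mathrm{Cob}^\partial_k$ are embedded, then $W$ is homotopic rel boundary in $\mathrm{Cob}^\partial$ to a simplex of $\mathrm{Emb}$.*

*Proof.* Put $m=n+k$. The immersion $\Psi$ is injective over $\partial\Delta^k$, and hence over a neighbourhood of it. So the pairs of distinct points with equal image form a compact set lying over $U_k$. Each pair contains an interior point of $L$, because the vertical boundary is embedded.

Hamiltonian perturbations of small interior discs move the image of such a point in any direction. By parametric transversality, finitely many small perturbations leave only finitely many transverse double points and no triple points. None of the double points involves $\partial_vL$, since $(m-1)+m<2m$. The suspensions of these perturbations are concordances that do not change the vertical boundary.

Remove the double points by Polterovich surgery. The result is embedded. By Lemma 4.2, it suffices to realize each surgery by a concordance that is constant on the vertical boundary.

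We work over $U_k$. Suppose a surgery in a Darboux ball $Y_0$ replaces two closed discs $C\subset L$ by a closed neck $C'\subset L'$, so that $L\setminus C=L'\setminus C'$. Product maps give a Lagrangian immersion of
$$T=\big(L\times[0,\tfrac13)\big)\cup\big((L\setminus C)\times[0,1]\big)\cup\big(L'\times(\tfrac23,1]\big).$$
Let $D\supset C$ be two slightly larger discs mapping into $Y_0$, and put $D'=(D\setminus C)\cup C'$. After rounding corners,
$$\big(D\times\{\tfrac14\}\big)\cup\big(\partial D\times[\tfrac14,\tfrac34]\big)\cup\big(D'\times\{\tfrac34\}\big)$$
is an $m$-sphere in $T$. A collar of it is immersed as a Lagrangian in the contractible manifold $Y=Y_0\times T^*(0,1)$.

The sphere has no nonzero Stiefel–Whitney numbers. So it represents zero in $\pi_m\mathbb M_Y$, by Lemma 3.1(a). By Lemma 3.2, it bounds a compact immersed Lagrangian in $Y$ with the given collar. Replace the part of $T$ inside the sphere by this filling. The result is the required concordance. ∎

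Lemmas 7.1 and 7.2 give, by the usual induction over nondegenerate simplices, a simplicial deformation retraction of $\mathrm{Cob}^\partial$ onto $\mathrm{Emb}$. A retract of a Kan complex is Kan. Hence:

**Corollary 7.3.** *$\mathrm{Emb}$ is a Kan complex, and $\mathrm{Emb}\to\mathrm{Cob}^\partial$ is a homotopy equivalence.*

**Lemma 7.4.** *Let $B=U_k$ or $U_k\times(0,1)$, of dimension $d$. Let $\Sigma$ be a formal hypersurface over $B$ that is a genuine embedded hypersurface near infinity. For every $a\in H_c^{1-d}(V;\mathbb Z)$ there is an embedded cooriented hypersurface $\Sigma'$, with the same germ at infinity, such that $\mathrm{hur}\,\delta(\Sigma',\Sigma)=a$. It is unique up to concordance.*

*Proof.* Choose a large compact submanifold $N_0\subset V\times B$ of codimension zero. We require that $\Sigma$ is embedded outside $N_0$ and near $\partial N_0$, that $\Sigma$ is transverse to $\partial N_0$, and that $a$ comes from $H^1(N_0,\partial N_0;\mathbb Z)$.

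Write $\Sigma\cap\partial N_0$ as the cooriented regular preimage of $1$ under a map $c:\partial N_0\to S^1$. The class $[c]$ is the restriction of the class dual to $\Sigma\cap N_0$. Since $S^1=K(\mathbb Z,1)$, the map $c$ extends over $N_0$.

The extensions, up to homotopy rel boundary, form a torsor over $H^1(N_0,\partial N_0;\mathbb Z)$. Changing the extension by a class changes the regular preimage of $1$ by the Poincaré dual of that class. So a suitable extension gives $\Sigma'$.

Any two solutions come from extensions that are homotopic rel boundary, after enlarging $N_0$. The preimage of $1$ under a transverse homotopy is a concordance. ∎

Fix a vertex $W_0$ of $\mathrm{Cob}^\partial$. Under Theorem A, the connecting map
$$\partial:\pi_k(\mathrm{Cob},W_0)\to\pi_c^{1-k}(V)$$
sends a collared simplex to the class of its vertical boundary, measured against $\partial W_0\times U_k$. For $k=0$ it sends a vertex to the class of its boundary.

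Let $S_k\subset\pi_c^{1-k}(V)$ be the set of classes of embedded cooriented hypersurfaces equal to $\partial W_0\times U_k$ near infinity. It contains $0$. By Lemma 7.4,
$$\mathrm{hur}:S_k\to H_c^{1-k}(V;\mathbb Z)\quad\text{is a bijection.}\tag{6}$$

**Proposition 7.5.** *For every $k\geq 0$, the map $\pi_k(\mathrm{Cob}^\partial,W_0)\to\pi_k(\mathrm{Cob},W_0)$ is injective, with image $\partial^{-1}(S_k)$.*

*Proof.* By Lemmas 7.1 and 4.3, we may work with collared simplices. So the image lies in $\partial^{-1}(S_k)$. The reverse inclusion follows from Proposition 6.1, applied with $\Sigma$ embedded, and Lemma 4.1.

Suppose that collared simplices $W,W'\in\mathrm{Cob}^\partial_k$ have the same image. Let $Q$ be a formal concordance between them, restricted to $B=U_k\times(0,1)$. By Lemma 7.4, there is an embedded hypersurface $\Sigma$, with the germ of $\partial Q$ at infinity, such that $\delta=\delta(\Sigma,\partial Q)$ has zero Hurewicz image.

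By (1), $\delta$ maps to zero in $\pi_{n+k}\mathbb M_X$. By exactness, $\delta$ is the boundary of a class in $\pi_{k+1}Z$. Represent this class by a compact formal cobordism $Q'$ over $B$. Then $\partial(Q\sqcup Q')$ is concordant to $\Sigma$.

Proposition 6.1 now gives a genuine concordance from $W$ to $W'$ with embedded vertical boundary $\Sigma$. Apply Lemma 4.2. ∎

**Proof of Theorem C.** Corollary 7.3 and Proposition 7.5 give the Kan property, the injectivity on homotopy groups, and the equivalence for $V=\emptyset$. They also identify $\pi_k\mathrm{Emb}$ with $\partial^{-1}(S_k)$.

By exactness and (1), the image of $\partial$ is $\mathrm{hur}^{-1}(K^{1-k})$. Together with (6), this shows that $\mathrm{hur}\circ\partial$ maps $\pi_k\mathrm{Emb}$ onto $K^{1-k}$, and that its fibres are cosets of $\ker\partial$.

* For $k\ge2$, we have $K^{1-k}=0$. So $\pi_k\mathrm{Emb}=\ker\partial=G_{n+k}$.
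* For $k=1$, the abelian group $\pi_1\mathrm{Emb}$ is an extension of $K^0$ by $G_{n+1}$. It splits because $K^0\subset H_c^0(V;\mathbb Z)$ is free abelian.
* For $k=0$, the group $\ker\partial$ is the cokernel of $\pi^0_c(V)\to G_n$. By (1), this map factors through $H^0_c(V;\mathbb Z)$, which is generated by the compact components of $V$. So $\ker\partial=\overline G_n$, and $\pi_0\mathrm{Emb}\cong\overline G_n\times K^1$.

Finally, the splitting (5) gives a map from each component of $\mathrm{Emb}$ to $\prod_{k\ge2}K(G_{n+k},k)$ that is an isomorphism on $\pi_k$ for $k\ge2$. Together with the Postnikov map to $K(\pi_1,1)$, it gives the asserted weak equivalence. ∎
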